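\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\loss}{loss}

\title{A short proof of the approximate Loebl--Koml\'os--S\'os conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi proved that, for every $\eps>0$ and all large $k$, every $n$-vertex graph with at least $(1+\eps)n/2$ vertices of degree at least $(1+\eps)k$ contains every tree with $k$ edges. Their proof fills four papers. We give a self-contained proof in a few pages. It uses no regularity lemma, no sparse decomposition and no matching theory. These are replaced by one averaging argument about the degrees of the neighbours of two adjacent vertices.
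\end{abstract}

\maketitle

\section{Introduction}

Loebl, Koml\'os and S\'os conjectured (see \cite{EFLS}) that if at least half of the vertices of a graph have degree at least $k$, then the graph contains every tree with $k$ edges. We give a new proof of the following approximate version. All host graphs are finite, simple and nonempty.

\begin{theorem}[\cite{HKPSSS,overview}]\label{thm:main}
For every $\eps>0$ there is $k_0$ such that, for every $k>k_0$, every $n$-vertex graph with at least $(1+\eps)n/2$ vertices of degree at least $(1+\eps)k$ contains every tree with $k$ edges.
\end{theorem}

\subsection*{Previous work}
For $k=n/2$ and large $n$, the conjecture was proved approximately by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and exactly by Zhao \cite{Zhao}. For large $k$ linear in $n$, it was proved approximately by Piguet and Stein \cite{PS}, and exactly by Cooley \cite{Cooley} and by Hladk\'y and Piguet \cite{HP}. All these proofs use the regularity lemma.

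To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi \cite{HKPSSS}, which takes about 200 pages and is outlined in \cite{overview}. It builds a sparse decomposition extending the regularity lemma, finds a matching structure in it, refines that structure to one of ten configurations, and embeds the tree in each of them.

Two recent advances are related but do not give Theorem~\ref{thm:main}. Pokrovskiy's reduction from sparse to dense host graphs \cite{Pok} concerns trees of bounded degree. The Erd\H{o}s--S\'os conjecture now has a short proof, found by GPT-6 Astra (see \cite{RS,Wood}), but the graphs in Theorem~\ref{thm:main} may have average degree close to $k/2$. We use neither result.

\subsection*{What is new}
We prove Theorem~\ref{thm:main} in full, with no restriction on $n$ or on the tree. The only outside tool is Chebyshev's inequality. For $\eps\le1$ the proof gives
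\[
k_0=\exp\bigl(O(\eps^{-2}\log(2/\eps))\bigr).
\]
The authors of \cite{overview} ask whether the conjecture can be approached without the sparse decomposition, and even without regular pairs. Our proof answers this for the approximate version. We do not prove the exact conjecture.

Here is the idea. Let $D\approx(1+\eps)k$. We cut the tree at a bounded number of vertices into small subtrees, called shrubs. A vertex of a shrub is even or odd according to its distance from the top of the shrub. We split the host graph at random, so that the even and the odd vertices get separate parts, each slightly larger than its proportional share. A host vertex of degree $\theta D$ then has unused neighbours in the odd part until a $\theta$-fraction of the odd vertices has been embedded. So its degree acts as a \emph{deadline}, and we use the vertices with the earliest deadlines first.

The shrubs hanging from a host vertex can meet all deadlines if, for every $\theta$, at most a $\theta$-fraction of its neighbours have degree at most $\theta D$. Lemma~\ref{lem:good} finds many edges $ab$ such that $a$ satisfies this condition, and $a$ and $b$ satisfy it on average. This suffices, because we may choose which colour class of cut vertices goes to the $a$-side.

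Lemma~\ref{lem:good} and the embedding by deadlines are the new ingredients. The cutting of the tree follows \cite{AKS,PS}. Edge-minimal hosts, random splitting, cleaning, and counting the vertices with many used neighbours all appear in \cite{HKPSSS}. The ratio between the colour classes of shrubs also plays a role in \cite{KPR,DPRS}. Our degree condition resembles P\'osa's condition for Hamiltonicity, and ``earliest deadline first'' is a classical scheduling rule. Everything we need is proved below.

\subsection*{Setup}
Fix an integer $t\ge100$ and put
\[
\zeta=\frac1t,\qquad m=t^2,\qquad \eta=\zeta^6,\qquad
\gamma=\frac{\zeta^{8m+13}}2,\qquad
\rho=\frac{\gamma\zeta^5\eta^3}{20},\qquad
\delta=\frac{\rho^2\eta}{12}.
\]

\begin{theorem}\label{thm:D}
Let $D>6/(\rho\delta)$ be an integer. If an $n$-vertex graph $G$ has at least $(1+\zeta)n/2$ vertices of degree at least $D$, then $G$ contains every tree $T$ with at most $(1-20\zeta)D$ vertices.
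\end{theorem}

To deduce Theorem~\ref{thm:main}, we may assume $\eps\le1$. Take $t=\lceil100/\eps\rceil$, $k_0=6/(\rho\delta)$ and $D=\lceil(1+\eps)k\rceil$. Then $(1-20\zeta)D\ge(1+\eps/2)k\ge k+1$.

The rest of the paper proves Theorem~\ref{thm:D}. We write $d(v)$ for the degree of $v$ in $G$, $d(v,X)$ for its number of neighbours in $X$, and $e(X,Y)$ for the number of adjacent ordered pairs in $X\times Y$. Let $L=\{v:d(v)\ge D\}$ and $S=V(G)\setminus L$. Deleting an edge with no end of degree exactly $D$ does not change $L$. So we may assume that
\begin{equation}\label{eq:min}
\text{every edge of $G$ has an end of degree exactly $D$.}
\end{equation}

\section{The averaging argument}

For $v\in L$ and $0<\theta<1$, let $f_v(\theta)$ be the proportion of the neighbours of $v$ that have degree at most $\theta D$. An ordered pair $(a,b)$ of adjacent vertices of $L$ is \emph{good} if
\[
f_a(\theta)\le\theta\quad\text{and}\quad f_a(\theta)+f_b(\theta)\le2\theta
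\qquad\text{for all }0<\theta<1.
\]

\begin{lemma}\label{lem:good}
There are at least $\zeta Dn/2$ good pairs.
\end{lemma}

\begin{proof}
For $v\in L$ put
\[
\lambda(v)=\frac{d(v,L)}D,\qquad \omega(v)=\sum_{u\in N(v)\cap S}\frac1{d(u)}.
\]
Then $\sum_{v\in L}\omega(v)\le|S|$ and $\omega(v)\ge d(v,S)/D\ge1-\lambda(v)$. If $\lambda(v)>0$, define
\[
h(v)=\frac{\omega(v)-1}{\lambda(v)}\ge-1.
\]
Vertices with $\lambda(v)=0$ have $\omega(v)\ge1$. Hence, summing over the edges $ab$ inside $L$,
\[
\sum_{ab}\bigl(h(a)+h(b)\bigr)
=D\sum_{v\in L:\ \lambda(v)>0}(\omega(v)-1)
\le D(|S|-|L|)\le-\zeta Dn.
\]
Each term on the left is at least $-2$, so at least $\zeta Dn/2$ edges have $h(a)+h(b)<0$. Name the ends of each such edge so that $h(a)<0$. To see that these pairs are good, it suffices to prove
\begin{equation}\label{eq:key}
f_v(\theta)\le\theta+\theta(1-\theta)h(v)\qquad\text{whenever }\lambda(v)>0.
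\end{equation}

Write $f=f_v(\theta)$ and $\lambda=\lambda(v)$. If $d(v)>D$, then $f=0$ by \eqref{eq:min}, and \eqref{eq:key} follows from $h(v)\ge-1$. If $d(v)=D$, then $0<\lambda\le1-f$ and $\omega(v)\ge f/\theta+(1-\lambda-f)$. Therefore
\[
h(v)\ge\frac{f(1-\theta)}{\theta\lambda}-1
\ge\frac{f(1-\theta)}{\theta(1-f)}-1
=\frac{f-\theta}{\theta(1-\theta)}+\frac{(f-\theta)^2}{\theta(1-\theta)(1-f)},
\]
which gives \eqref{eq:key}.
\end{proof}

Next we pass to good pairs that all look alike. Define the \emph{levels}
\[
\Lambda_i=\{u: iD/m<d(u)\le(i+1)D/m\}\quad(0\le i<m),
\qquad \Lambda_m=\{u:d(u)>D\}.
\]
For a vector $\pi$ we write $\pi_{\le i}=\sum_{j\le i}\pi_j$.

\begin{lemma}\label{lem:profile}
There are sets $X_A,X_B\subseteq L$, not necessarily disjoint, with $e(X_A,X_B)\ge\gamma Dn$, and probability vectors $\pi^A,\pi^B$ indexed by $\{t,\dots,m\}$, such that for $C\in\{A,B\}$ and $t\le i\le m$:
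\begin{enumerate}[\upshape(a)]
\item $\pi^C_i=0$ or $\pi^C_i\ge\zeta^3$; moreover $\pi^A_m=0$;
\item $d(v,\Lambda_i)\ge(1-4\zeta)\pi^C_i\,d(v)$ for every $v\in X_C$;
\item $\pi^A_{\le i}\le(1+5\zeta)i/m$ and $\pi^A_{\le i}+\pi^B_{\le i}\le2(1+5\zeta)i/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{profile} of $v\in L$ is the probability vector $(d(v,\Lambda_i)/d(v))_{i=0}^m$. Partition $L$ into at most $t^{4(m+1)}$ classes, so that profiles in the same class differ by at most $\zeta^4$ in each coordinate. By Lemma~\ref{lem:good}, there are classes $X_A,X_B$ such that $X_A\times X_B$ contains at least $\zeta^{-4}\gamma Dn$ good pairs. Let $\alpha^A,\alpha^B$ be the profiles of the vertices of one such pair. Then, for all $i$,
\begin{equation}\label{eq:alpha}
\alpha^A_{\le i}\le\frac{i+1}m,\qquad
\alpha^A_{\le i}+\alpha^B_{\le i}\le\frac{2(i+1)}m.
\end{equation}
(For $i\ge m-1$ this is trivial.)

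Suppose that $\alpha^A_m\ge\zeta^3$. Then $d(v,\Lambda_m)\ge\zeta^4d(v)$ for all $v\in X_A$, so $e(\Lambda_m,X_A)\ge\gamma Dn$. By \eqref{eq:min}, all vertices of $\Lambda_m$ have the same profile $\alpha^*$, concentrated on the coordinate $m-1$. In this case we replace $(X_A,X_B,\alpha^A,\alpha^B)$ by $(\Lambda_m,X_A,\alpha^*,\alpha^A)$, which preserves \eqref{eq:alpha}. So in either case $\alpha^A_m<\zeta^3$, $e(X_A,X_B)\ge\gamma Dn$, and every profile in $X_C$ is within $\zeta^4$ of $\alpha^C$ in each coordinate.

Discard the coordinates $i<t$ of $\alpha^C$. By \eqref{eq:alpha}, their sum is at most $2\zeta$. Set to zero all remaining coordinates smaller than $\zeta^3$. Their sum is at most $m\zeta^3=\zeta$. Rescale to obtain a probability vector $\pi^C$. Then (a) holds, and $(1-3\zeta)\pi^C_i\le\alpha^C_i$. If $\pi^C_i>0$, then $\alpha^C_i-\zeta^4\ge(1-\zeta)\alpha^C_i$, which gives (b). Finally, (c) follows from \eqref{eq:alpha}, since $i+1\le(1+\zeta)i$ for $i\ge t$ and $(1+\zeta)/(1-3\zeta)\le1+5\zeta$.
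\end{proof}

\section{Room for one shrub}

In a graph of minimum degree at least $\delta D$, any tree with at most $\delta D$ vertices can be embedded greedily, with the image of one vertex prescribed. The next lemma supplies such graphs outside a set $U$ of used vertices.

\begin{lemma}\label{lem:core}
Let $P,Q,U\subseteq V(G)$, where $P\cap Q=\emptyset$ and $|U|\le D$. Suppose that
\begin{itemize}
\item every vertex of $P$ has degree at most $D$ and at least $\eta D$ neighbours in $Q\setminus U$;
\item every vertex of $Q$ has at least $\rho D$ neighbours in $P$.
\end{itemize}
Then the bipartite graph between $P\setminus U$ and $Q\setminus U$ has a subgraph in which all degrees are at least $\delta D$ and which contains all but at most $\rho D/3$ vertices of $P\setminus U$.
\end{lemma}

\begin{proof}
From this bipartite graph, repeatedly delete a vertex of current degree less than $\delta D$. Suppose that the number of vertices deleted from $P$ exceeds $\rho D/3$, and stop as soon as it does.

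Each vertex deleted from $Q$ so far has at least $\rho D-\rho D/3-\delta D\ge\rho D/2$ neighbours in $P\cap U$. At most $D^2$ edges meet $P\cap U$, so there are at most $2D/\rho$ such vertices. Their deletion removed at most $2\delta D^2/\rho$ edges. Each vertex deleted from $P$ is incident with at least $(\eta-\delta)D\ge\eta D/2$ of these edges. So at most $4\delta D/(\rho\eta)=\rho D/3$ vertices have been deleted from $P$, a contradiction.
\end{proof}

\section{Cutting and scheduling the tree}\label{sec:tree}

Root $T$. The \emph{top} of a subtree $K$ is its vertex closest to the root. A vertex of $K$ is \emph{even} or \emph{odd} according to its distance from the top. Let $x(K)\in\{\zeta,2\zeta,\dots,1\}$ be the proportion of even vertices in $K$, rounded up to a multiple of $\zeta$, and let $y(K)=1+\zeta-x(K)\le1$. Then $K$ has at most $x(K)|K|$ even vertices and at most $y(K)|K|$ odd vertices, where $|K|$ is its number of vertices.

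\subsection*{Shrubs}
While more than $\delta D$ vertices of $T$ remain, choose a deepest vertex with more than $\delta D$ remaining descendants (itself included), and remove it together with its descendants. Let $W_0$ consist of the chosen vertices and the root. Then $|W_0|\le2/\delta$, and every component of $T-W_0$ has at most $\delta D$ vertices.

The \emph{anchor} of a subtree not containing the root is the parent of its top. A component of $T-W_0$ is an \emph{end shrub} if its anchor is its only neighbour in $W_0$. For a colour class $C$ of $T$, let $s_C$ be the sum of $y(K)|K|$ over the end shrubs $K$ anchored in $C$. Name the colour classes $A$ and $B$ so that
\begin{equation}\label{eq:AB}
s_A\ge s_B.
\end{equation}

Every other component of $T-W_0$ contains the parent of a vertex of $W_0$. So there are at most $|W_0|$ such components, and at most $2|W_0|$ edges join them to $W_0$. Form $W$ by adding to $W_0$ all vertices of these components that have a neighbour in $W_0\cap B$. The added vertices lie in $A$, and
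\begin{equation}\label{eq:W}
|W|\le6/\delta<\rho D.
\end{equation}
The components of $T-W$ are the \emph{shrubs}. They consist of the end shrubs and some others, which we call \emph{inner shrubs}. By construction,
\begin{equation}\label{eq:inner}
\text{all neighbours in $W$ of an inner shrub lie in $A$.}
\end{equation}

\subsection*{Groups and pools}
There are three kinds of shrub: inner shrubs, end shrubs anchored in $A$, and end shrubs anchored in $B$. Divide each kind according to the value of $x(K)$. This gives $3t$ \emph{groups}, some possibly empty. For a group $g$, let $C(g)\in\{A,B\}$ be the class containing the anchors of shrubs of its kind, and put
\[
\pi^g=\pi^{C(g)},\qquad w_g=\sum_{K\in g}|K|,\qquad
r_g=\sum_{K\in g}x(K)|K|,\qquad s_g=\sum_{K\in g}y(K)|K|.
\]
Thus $\sum_g(r_g+s_g)\le(1+\zeta)|T|$.

We collect the groups into $t+1$ \emph{pools}. Each group of inner shrubs forms a pool by itself, and all groups of end shrubs together form one pool. The shrubs of a pool will share the space for their odd vertices. For a pool $\Pi$, let $s_\Pi=\sum_{g\in\Pi}s_g$. Then, for $t\le i\le m$,
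\begin{equation}\label{eq:pool}
\sum_{g\in\Pi}\pi^g_{\le i}\,s_g\le(1+5\zeta)\frac im\,s_\Pi.
\end{equation}
For an inner pool this is the first inequality of Lemma~\ref{lem:profile}(c). For the pool of end shrubs, the left side equals
\[
\pi^A_{\le i}(s_A-s_B)+(\pi^A_{\le i}+\pi^B_{\le i})s_B,
\]
so \eqref{eq:pool} follows from \eqref{eq:AB} and Lemma~\ref{lem:profile}(c).

\subsection*{The schedule}
List the vertices of $W$ and the shrubs in order of nondecreasing depth, where the depth of a shrub is that of its top. For each group $g$, cut the list of its shrubs into consecutive blocks, one for each $i$ with $\pi^g_i>0$, in increasing order of $i$. Close block $i$ as soon as it has at least $\pi^g_iw_g$ vertices or the list ends. Every shrub of $g$ lies in a block, and block $i$ has at most $\pi^g_iw_g+\delta D$ vertices. We say that its shrubs have \emph{level} $i$. Using \eqref{eq:pool} and $2tm\delta\le\eta$, we obtain the following bounds.
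\begin{enumerate}
\item[(T1)] The shrubs of level $i$ in a group $g$ have at most $\pi^g_ir_g+\eta D$ even vertices in total.
\item[(T2)] The shrubs of level at most $i$ in a pool $\Pi$ have at most $(1+5\zeta)\frac im s_\Pi+\eta D$ odd vertices in total.
\end{enumerate}

We will first embed the vertices of $W$ and the inner shrubs, in the order of the list. We will then embed the end shrubs in order of nondecreasing level. Thus every shrub comes after its anchor, every non-root vertex of $W$ comes after its parent, and
\begin{enumerate}
\item[(T3)] within each pool, the shrubs are embedded in order of nondecreasing level.
\end{enumerate}
Since $\pi^A_m=0$, no inner shrub has level $m$.

\section{Splitting and cleaning the graph}

Partition $V(G)$ at random into a part $E_g$ for each group $g$, a part $O_\Pi$ for each pool $\Pi$, and a part $V_W$. These will receive the even vertices of $g$, the odd vertices of $\Pi$, and $W$, respectively. Each vertex independently joins $E_g$ with probability $p_g$ and $O_\Pi$ with probability $q_\Pi$, where
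\[
p_g=(1+5\zeta)\frac{r_g}D+\zeta^2,\qquad
q_\Pi=(1+5\zeta)\frac{s_\Pi}D+\zeta^2.
\]
These probabilities sum to at most $(1+5\zeta)(1+\zeta)(1-20\zeta)+(4t+1)\zeta^2\le1-\zeta$. The remaining probability, at least $\zeta$, goes to $V_W$.

Call a vertex $v$ \emph{typical} if
\[
d(v,Y\cap Z)\ge p\,d(v,Y)-\eta\,d(v)
\]
for every $Y\in\{V(G),\Lambda_0,\dots,\Lambda_m\}$ and every part $Z$, where $p$ is the probability of that part. These are at most $(m+2)(4t+2)\le\eta^{-1}$ conditions. If $d(v)>0$, Chebyshev's inequality shows that each fails with probability at most $1/(\eta^2d(v))$. So the sum $\beta$ of the degrees of the atypical vertices satisfies
\begin{equation}\label{eq:beta}
\mathbb E\beta\le\eta^{-3}n<\rho Dn.
\end{equation}

We now define some vertex sets, called \emph{layers}. Start with $H_A=X_A\cap V_W$ and $H_B=X_B\cap V_W$. For each group $g$, with pool $\Pi$, and each $i$ with $\pi^g_i>0$, add three layers joined by arrows:
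\[
H_{C(g)}\longrightarrow P_{g,i}\longrightarrow Q_{g,i}\longrightarrow R_{g,i},
\qquad
P_{g,i}=E_g\cap\Lambda_i,\quad Q_{g,i}=O_\Pi,\quad R_{g,i}=E_g.
\]
(The layer $R_{g,i}$ will be used only when $i=m$.) There are at most $10t^3$ layers. If $Z\to Z'$, then $Z$ is the \emph{predecessor} of $Z'$. We also call $H_A$ and $H_B$ predecessors of each other, but put no arrow between them.

The layers are maintained separately, so deleting a vertex from one layer does not delete it from another. As long as possible, delete a vertex $v$ from a layer $Z$ for one of these reasons:
\begin{enumerate}[(i)]
\item $v$ is atypical;
\item $v$ has fewer than $\rho D$ neighbours in the current predecessor of $Z$;
\item for some arrow $Z\to Z'$, more than $\eta\,d(v)$ neighbours of $v$ have been deleted from $Z'$.
\end{enumerate}

\begin{lemma}\label{lem:clean}
For some partition, $H_A$ and $H_B$ are nonempty at the end of this process.
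\end{lemma}

\begin{proof}
When $v$ is deleted from $Z$, record the pairs $(u,v)$ in which $u$ is a neighbour of $v$ in the current predecessor of $Z$. Let $\loss(Z)$ be the total number of pairs recorded for $Z$. Deletions of types (i) and (ii) contribute at most $\beta+\rho Dn$. A deletion of $v$ of type (iii) contributes at most $d(v)$, and before it, more than $\eta\,d(v)$ pairs with first entry $v$ were recorded for $Z'$. Hence
\[
\loss(Z)\le\beta+\rho Dn+\eta^{-1}\sum_{Z':\,Z\to Z'}\loss(Z').
\]
Each chain has three arrows, so
\[
\loss(H_A)+\loss(H_B)\le10t^3\eta^{-3}(\beta+\rho Dn).
\]
By \eqref{eq:beta}, the expectation of the right side is less than $20t^3\eta^{-3}\rho Dn=\zeta^2\gamma Dn$. The left side is the total decrease of $e(H_A,H_B)$. The initial value of $e(H_A,H_B)$ has expectation at least $\zeta^2e(X_A,X_B)\ge\zeta^2\gamma Dn$. So its final value is positive for some partition.
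\end{proof}

Fix such a partition. From now on the layers are the final ones. For each chain, with $\Pi$ the pool of $g$, they have the following properties.
\begin{enumerate}
\item[(G0)] Every vertex of a layer has at least $\rho D$ neighbours in the predecessor of that layer.
\item[(G1)] Every $v\in H_{C(g)}$ has $d(v,P_{g,i})\ge\pi^g_ir_g+2\eta D$.
\item[(G2)] Every $u\in P_{g,i}$ has $d(u,Q_{g,i})\ge(1+5\zeta)\frac im s_\Pi+2\eta D$.
\item[(G3)] If $i=m$, every $z\in Q_{g,m}$ has $d(z)=D$ and $d(z,R_{g,m})\ge r_g+\eta D$.
\end{enumerate}
Property (G0) is rule (ii). For the others, rules (i) and (iii) and Lemma~\ref{lem:profile}(b) give
\begin{align*}
d(v,P_{g,i})&\ge\bigl((1-4\zeta)\pi^g_ip_g-2\eta\bigr)d(v),\\
d(u,Q_{g,i})&\ge(q_\Pi-2\eta)\,d(u),\\
d(z,R_{g,m})&\ge(p_g-2\eta)\,d(z).
\end{align*}
Now (G1) follows from $d(v)\ge D$, $(1-4\zeta)(1+5\zeta)\ge1$ and $(1-4\zeta)\pi^g_i\zeta^2\ge(1-4\zeta)\zeta^5\ge4\eta$. Property (G2) follows from $d(u)\ge iD/m\ge\zeta D$ and $(\zeta^2-2\eta)\zeta\ge2\eta$. For (G3), the vertex $z$ has a neighbour in $\Lambda_m$ by (G0), so $d(z)=D$ by \eqref{eq:min}; also $\zeta^2\ge3\eta$.

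\section{The embedding}

We embed $T$ in the order fixed in Section~\ref{sec:tree}, obeying these rules.
\begin{itemize}
\item The vertices of $W\cap A$ go to $H_A$, and those of $W\cap B$ go to $H_B$.
\item For a shrub in group $g$ and pool $\Pi$, the even vertices go to $E_g$ and the odd vertices to $O_\Pi$.
\item If that shrub has level $i<m$, its even vertices go to $P_{g,i}$.
\end{itemize}

\subsection*{Embedding a vertex of $W$}
Let $w\in W\cap C$, where $C\in\{A,B\}$. If $w$ is the root, map it to any vertex of $H_C$. Otherwise we claim that the image of its parent has at least $\rho D$ neighbours in $H_C$. If the parent is in $W$, this is (G0). If not, the parent lies in an inner shrub, say of group $g$ and level $i<m$. By \eqref{eq:inner}, both $w$ and the anchor of this shrub lie in $A$. So the parent is an even vertex of the shrub, its image lies in $P_{g,i}$, and (G0) applies again.

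Only vertices of $W$ are mapped to $V_W$. By \eqref{eq:W}, one of these $\rho D$ neighbours is unused, and we map $w$ to it.

\subsection*{Embedding a shrub}
Let $K$ have group $g$, pool $\Pi$ and level $i$. Let $v\in H_{C(g)}$ be the image of its anchor, and let $U$ be the set of vertices used so far, so $|U|<D$. Write $P,Q,R$ for $P_{g,i},Q_{g,i},R_{g,i}$.

By (T3), all earlier shrubs of $\Pi$ have level at most $i$. Those in $g$ of level $j<i$ have their even vertices in $\Lambda_j$, which is disjoint from $P$. So (T1) bounds $|U\cap P|$ and (T2) bounds $|U\cap Q|$. Comparing these bounds with (G1) and (G2), we get
\begin{equation}\label{eq:free}
d(v,P\setminus U)\ge\eta D,\qquad
d(u,Q\setminus U)\ge\eta D\quad\text{for all }u\in P.
\end{equation}

Suppose first that $i<m$. Then the vertices of $P$ have degree at most $D$. By \eqref{eq:free} and (G0), Lemma~\ref{lem:core} applies to $(P,Q,U)$. Since $\eta D>\rho D/3$, the resulting subgraph contains a neighbour of $v$ in $P\setminus U$. Map the top of $K$ to this neighbour and embed the rest of $K$ greedily in the subgraph. The even vertices go to $P$ and the odd vertices to $Q$, as required.

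Now suppose that $i=m$. Map the top of $K$ to any neighbour $u\in P\setminus U$ of $v$, and put $U'=U\cup\{u\}$. Only even vertices of $g$ are mapped to $E_g$, so $|U'\cap R|\le r_g$. By (G3) and (G0), Lemma~\ref{lem:core} applies to $(Q,R,U')$. By \eqref{eq:free}, the resulting subgraph contains at least $\eta D-\rho D/3\ge\delta D$ neighbours of $u$ in $Q$. Add $u$ and its edges to these neighbours. The graph is still bipartite with minimum degree at least $\delta D$, so we can embed $K$ in it greedily, starting from $u$. The even vertices go to $R\cup\{u\}\subseteq E_g$ and the odd vertices to $Q\subseteq O_\Pi$, as required.

Every step can be carried out, so $G$ contains $T$. This proves Theorem~\ref{thm:D}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
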